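\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the proliferation formula for Bushnell-Reiner zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lynch's proliferation formula computes the Bushnell-Reiner zeta function of a projective module from partial zeta functions of its reduction modulo an invertible ideal. We prove it in full generality by one recursion, which involves no associated graded modules. The lifted Hey formula follows. In the appendix, we obtain the one-dimensional formula needed for this application without M\"obius inversion.
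\end{abstract}

\section{Introduction}

Counting the ideals of finite index in a discrete valuation ring amounts to summing a geometric series. Hey \cite{Hey} solved the corresponding problem for maximal orders, and Solomon \cite{Sol77} began the study of lattices over general orders. In dimension two, the basic result is Lustig's infinite product for a commutative regular local ring \cite{Lus56}. Lynch carried it over to noncommutative rings, first in his thesis \cite{Lyn22} and then in \cite{Lyn23}, whose main theorem is the \textit{proliferation formula}. The purpose of this paper is to give a simpler proof of that theorem under the same hypotheses.

The formula concerns the \textit{Bushnell-Reiner zeta function} $Z(M)$ of a module $M$ \cite{BR87}, in which each submodule $X$ of finite colength is recorded by the composition factors of $M/X$. When $M$ is projective and $I$ is a suitable invertible ideal, the formula writes $Z(M)$ as a sum of infinite products of zeta functions over $R/I$, where $R$ is the base ring. Section \ref{section_weights} contains the definitions.

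We know of two earlier approaches, and both go through the $I$-adic associated graded module of $M/X$. Lynch \cite[\S~3]{Lyn23} encodes this graded module by a chain of submodules of $M/IM$. He counts the $X$ belonging to one chain by an induction, with a calculation in the Grothendieck group at each step, and then sums over chains using Hall numbers. Chan and Lynch \cite[Theorem~3.12]{CL24} gave a second proof for orders, in the case where $I$ is generated by a normal element and the finite colength submodules of $M/IM$ are all isomorphic. They introduce Hecke operators, determine their effect on the class of the graded module in a power series ring with infinitely many variables, and specialise these variables at the end. They remark that their method extends to the general formula at the cost of more notation.

In Section \ref{section_prolif}, we keep track of just one extra module: the part $X'/X$ of $M/X$ that is killed by $I$. This is enough because the definition of $X'$ gives
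$$\frac{X\cap IM}{IX}=\frac{IX'}{IX}\simeq I\otimes_R\frac{X'}{X},$$
and the module on the left controls the fibre over $X$ of the operation $X\mapsto X'$. If we put a weight on $X'/X$, then summing over these fibres splits off one factor of the infinite product and leaves a sum of the same shape with a new weight. Repeating this proves the proliferation formula (Theorem \ref{thm_prolif}). The model is Euler's functional equation for the generating function of partitions, as Example \ref{example_lustig} explains.

In Section \ref{section_lift}, we deduce Lynch's lifted Hey formula, which is the explicit noncommutative form of Lustig's product. This needs his abstract Hey formula, which we reprove in Appendix \ref{appendix_hey} by counting complements.

Let us separate what is borrowed from what is new. All the formulae are due to Lynch or his predecessors. The operation $X\mapsto X'$, and the description of its fibres by homomorphisms from a projective module, are also his \cite[Lemma~3.3]{Lyn23} (see also \cite[Lemma~3.9]{CL24}). The idea of producing the product by iterating a substitution appears in \cite{CL24}. In both of those papers, however, the class of $(X\cap IM)/IX$ is calculated from all the graded pieces of $M/X$, so all of them must be carried through the argument. Our contribution is the recursion that closes on $X'/X$ alone. It removes the graded modules, the count for a fixed chain, the Hall numbers and the auxiliary power series ring, and it treats the general formula with no more work than the special case. We use no result from \cite{Lyn22,Lyn23,CL24}.

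\section{Weighted zeta functions}\label{section_weights}

We work in the setting of \cite[\S~2]{Lyn23}. All modules are left modules.

\begin{definition}
A ring $R$ is \textit{left arithmetical} if its simple modules are finite and finitely presented, and only finitely many of them, up to isomorphism, have any given cardinality.
\end{definition}

Fix such a ring. Let $G$ be the free commutative monoid on the isomorphism classes of simple modules. For a module $B$ of finite length, $[B]\in G$ is the product of its composition factors, and the \textit{norm} of $[B]$ is $|B|$. Only finitely many elements of $G$ have any given norm. The \textit{Dirichlet algebra} $\Dir$ is the ring of all formal sums $\sum_{g\in G}a_g\,g$ with $a_g\in\mathbb{C}$. A sequence in $\Dir$ converges when each coefficient is eventually constant. An infinite sum in which each $g$ occurs only finitely often converges and may be regrouped at will.

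Let $A$ be a finitely generated module. A maximal submodule of $A$ is finitely generated, since the quotient is finitely presented. Only finitely many maximal submodules have a given simple quotient $S$, since $\Hom(A,S)$ is finite. By induction on colength, every finite colength submodule of $A$ is finitely generated, and there are finitely many of each index. We can therefore define the \textit{Bushnell-Reiner zeta function} and, for a module $C$, the \textit{partial zeta function}
$$Z(A)=\sum_{Y}[A/Y],\qquad Z(A,C)=\sum_{Y\simeq C}[A/Y].$$
Here $Y$ runs through the finite colength submodules of $A$.

Now let $I$ be an ideal inside the Jacobson radical of $R$. It kills every simple module, so $R$ and $R/I$ have the same monoid $G$.

\begin{definition}
A \textit{weight} is a function $\theta$ on isomorphism classes of finite length $R/I$-modules such that
\begin{itemize}
\item $\theta(B)=\theta(B_1)\,\theta(B/B_1)$ whenever $B_1\subseteq B$;
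\item each $\theta(B)$ has the form $c\,[B]\,g$, with $c$ a positive integer and $g\in G$.
\end{itemize}
For $R/I$-modules $A$ and $C$, with $A$ finitely generated, we put
$$Z(A;\theta)=\sum_{Y}\theta(A/Y),\qquad Z(A,C;\theta)=\sum_{Y\simeq C}\theta(A/Y).$$
\end{definition}

These sums converge by the second condition. By the first, they are obtained from $Z(A)$ and $Z(A,C)$ by substituting $\theta(S)$ for $[S]$, for each simple module $S$.

\section{Proliferation formula}\label{section_prolif}

Throughout this section, $R$ is a left arithmetical ring, $M$ is a finitely generated projective $R$-module, and $I$ is an ideal inside the Jacobson radical of $R$. We write $\mathcal{X}$ for the set of finite colength submodules of $M$, and $\bar X=(X+IM)/IM$ for the image of a submodule $X$ in $\bar M=M/IM$. We assume the following.
\begin{itemize}
\item The ideal $I$ is \textit{invertible}, meaning that $I\otimes-=I\otimes_R-$ is an auto-equivalence of the category of $R$-modules.
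\item Every finite colength submodule of $\bar M$ is a projective $R/I$-module.
\end{itemize}

An equivalence is exact and preserves submodule lattices. Hence multiplication identifies $I^{\otimes k}$ with $I^k$, and $I\otimes-$ preserves length. It also takes $R/I$-modules to $R/I$-modules, as $ab\otimes x=a\otimes bx$. Since $M$ is flat, we have $I\otimes M\simeq IM$. So $N\mapsto IN$ is an isomorphism from the submodule lattice of $M$ to that of $IM$, and $IN_1/IN_2\simeq I\otimes(N_1/N_2)$ for $N_2\subseteq N_1$.

For a submodule $X\subseteq M$, we may thus define a submodule $X'\subseteq M$ by
$$IX'=X\cap IM.$$
Then $IX'\subseteq X\subseteq X'$; in fact, $X'=\{m\in M:Im\subseteq X\}$. If $X\in\mathcal{X}$ has colength $n$, then $I^nM\subseteq X$, so the chain $X\subseteq X'\subseteq X''\subseteq\cdots$ reaches $M$.

\begin{lemma}\label{lemma_fibre}
Let $N\in\mathcal{X}$ and put $T=I\otimes(N'/N)$. For every finitely generated $R/I$-module $Q$ and every weight $\theta$, we have
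$$\sum_{\substack{X\in\mathcal{X}\\ X'=N,\ \bar X\simeq Q}}\theta(N/X)=|\Hom(Q,T)|\;\theta(T)\;Z(\bar N,Q;\theta).$$
\end{lemma}
\begin{proof}
The surjection $N/IN\to\bar N$ has kernel $(N\cap IM)/IN=IN'/IN$, which we identify with $T$. As $\bar N$ is projective over $R/I$, we get $N/IN\simeq\bar N\oplus T$.

The condition $X'=N$ says that $X\cap IM=IN$. Equivalently, $IN\subseteq X\subseteq N$ and $X/IN$ meets $T$ trivially. The submodules of $\bar N\oplus T$ that meet $T$ trivially are the graphs of homomorphisms $Y\to T$ with $Y\subseteq\bar N$. For the graph $X/IN$ of such a homomorphism, $\bar X=Y$ and $N/X$ is an extension of $\bar N/Y$ by $T$. So $X\in\mathcal{X}$ exactly when $Y$ has finite colength, and each such $Y\simeq Q$ contributes $|\Hom(Q,T)|$ terms equal to $\theta(T)\,\theta(\bar N/Y)$.
\end{proof}

Let $\mathcal{P}$ be the set of sequences $P=(P_0,P_1,\ldots)$ that occur as the isomorphism classes of the terms of a chain $Y_0\subseteq Y_1\subseteq\cdots$ of finite colength submodules of $\bar M$ reaching $\bar M$. For $P\in\mathcal{P}$, $j\ge0$ and a finite length $R/I$-module $B$, let
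$$\langle P,B\rangle^I_j=|\Hom(P_j,B)|^{-1}\prod_{k=0}^j|\Hom(P_{j-k},I^k\otimes B)|\,[I^k\otimes B].$$
Fixing $P$, we abbreviate this to $\theta_j(B)$. The first factor cancels the $\Hom$ factor with $k=0$, and so
\begin{equation}\label{eq_weights}
\theta_0(B)=[B],\qquad \theta_{j+1}(B)=[B]\;|\Hom(P_j,I\otimes B)|\;\theta_j(I\otimes B).
\end{equation}
Each $\theta_j$ is a weight, because $I\otimes-$ is exact and the $P_i$ are finitely generated projective $R/I$-modules.

\begin{theorem}[{Lynch \cite[Theorem~3.5]{Lyn23}}]\label{thm_prolif}
For $R$, $M$ and $I$ as above,
$$Z(M)=\sum_{P\in\mathcal{P}}\ \prod_{j=0}^\infty Z(P_{j+1},P_j;\langle P,-\rangle^I_j).$$
\end{theorem}
\begin{proof}
Define the \textit{type} of $X\in\mathcal{X}$ to be the sequence of isomorphism classes of $\bar X,\overline{X'},\overline{X''},\ldots$. It belongs to $\mathcal{P}$. So it suffices to fix $P\in\mathcal{P}$ and show that the submodules of type $P$ contribute the product indexed by $P$.

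Let $\mathcal{X}_j\subseteq\mathcal{X}$ consist of the submodules of type $(P_j,P_{j+1},\ldots)$, and put
$$W_j=\sum_{X\in\mathcal{X}_j}[M/X']\;\theta_j(X'/X).$$
This converges because the term indexed by $X$ is a multiple of $[M/X]$. The contribution that we want is $W_0=\sum_{X\in\mathcal{X}_0}[M/X]$.

A submodule $X\in\mathcal{X}$ lies in $\mathcal{X}_j$ exactly when $\bar X\simeq P_j$ and $X'\in\mathcal{X}_{j+1}$. We group the terms of $W_j$ according to $N=X'$. Lemma \ref{lemma_fibre}, followed by $[M/N]=[M/N'][N'/N]$ and (\ref{eq_weights}), gives
\begin{align*}
W_j&=Z(P_{j+1},P_j;\theta_j)\sum_{N\in\mathcal{X}_{j+1}}[M/N]\;|\Hom(P_j,I\otimes(N'/N))|\;\theta_j(I\otimes(N'/N))\\
&=Z(P_{j+1},P_j;\theta_j)\sum_{N\in\mathcal{X}_{j+1}}[M/N']\;\theta_{j+1}(N'/N)\\
&=Z(P_{j+1},P_j;\theta_j)\;W_{j+1}.
\end{align*}
Thus $W_0=W_n\prod_{j<n}Z(P_{j+1},P_j;\theta_j)$ for every $n$.

For large $n$, the set $\mathcal{X}_n$ contains $M$, which contributes $1$ to $W_n$. Any other $X\in\mathcal{X}_n$ has $X'\ne X$. Then $\theta_n(X'/X)$ is divisible by the product of the $n+1$ nontrivial classes $[I^k\otimes(X'/X)]$ with $0\le k\le n$. Hence $W_n-1$ involves only elements of norm at least $2^{n+1}$, and so does $W_0-\prod_{j<n}Z(P_{j+1},P_j;\theta_j)$. The infinite product therefore converges to $W_0$.
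\end{proof}

\begin{corollary}[{\cite[Corollary~3.6]{Lyn23}}]\label{cor_single}
Replace the assumption on the finite colength submodules of $\bar M$ by the assumption that each of them is isomorphic to $\bar M$. Then
$$Z(M)=\prod_{j=0}^\infty Z(\bar M;\theta_j),\qquad\text{where}\quad\theta_j(B)=[B]\prod_{k=1}^j|\Hom(\bar M,I^k\otimes B)|\,[I^k\otimes B].$$
\end{corollary}
\begin{proof}
The module $\bar M$ is projective over $R/I$, so Theorem \ref{thm_prolif} applies. The only element of $\mathcal{P}$ is the constant sequence, and $Z(\bar M,\bar M;\theta_j)=Z(\bar M;\theta_j)$.
\end{proof}

\begin{example}\label{example_lustig}
Let $M=R$ be a commutative regular local ring of dimension two, with maximal ideal $\mathfrak{m}$ and residue field $\mathbb{F}_q$. Take $I=(t)$ with $t\in\mathfrak{m}\setminus\mathfrak{m}^2$, so that $R/I$ is a discrete valuation ring. Put $z=[\mathbb{F}_q]$ and
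$$W(a)=\sum_{X\in\mathcal{X}}z^{\length(R/X)}a^{\length(X'/X)}.$$
Then $W_j=W(q^jz^j)$, and the recursion in the proof is the equation
$$W(a)=\frac{W(qza)}{1-az}$$
at $a=q^jz^j$. It yields Lustig's formula $Z(R)=\prod_{j\ge0}(1-q^jz^{j+1})^{-1}$ \cite{Lus56}. With $q$ replaced by $1$, it is Euler's equation for partitions counted by size and number of parts (see \cite[Chapter~2]{And76}). The passage from $X$ to $X'$ plays the role of deleting the first column of a Young diagram.
\end{example}

\section{Lifted Hey formula}\label{section_lift}

Suppose now that the Jacobson radical $J$ of $R$ has finite index and is finitely generated as a left ideal. Every simple module is a summand of the finite, finitely presented module $R/J$, so $R$ is left arithmetical. List the simple modules as $S_i$, and put $z_i=[S_i]$ and $q_i=|\End(S_i)|$.

Let $M$ and $I$ be as in Corollary \ref{cor_single}. Write $m_i$ for the multiplicity of $S_i$ in $M/JM$, put $w_i=q_i^{m_i}z_i$, and define a permutation $\sigma$ by $I\otimes S_i\simeq S_{\sigma(i)}$.

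\begin{theorem}[{\cite[Theorem~4.1]{Lyn23}}]
In this notation,
$$Z(M)=\prod_{n=0}^\infty\prod_i\prod_{j=0}^{m_i-1}\Bigl(1-q_i^{j-m_i}\prod_{k=0}^nw_{\sigma^k(i)}\Bigr)^{-1}.$$
\end{theorem}
\begin{proof}
As $\bar M/J\bar M\simeq M/JM$, we have $|\Hom(\bar M,S_i)|=q_i^{m_i}$. So the weights in Corollary \ref{cor_single} satisfy
$$\theta_n(S_i)=q_i^{-m_i}\prod_{k=0}^nw_{\sigma^k(i)}.$$
Substitute these for the $z_i$ in the formula for $Z(\bar M)$ from Proposition \ref{prop_hey}, and multiply over $n$.
\end{proof}

\appendix

\section{Hey's formula by complements}\label{appendix_hey}

Keep $R$, $J$, $S_i$, $z_i$ and $q_i$ as in Section \ref{section_lift}. Lynch \cite[Appendix~A]{Lyn23}, following Solomon \cite{Sol77}, proves the next result using the M\"obius function of a subspace lattice and the $q$-binomial theorem. We instead split off one factor at a time, much as one counts surjections between finite vector spaces.

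\begin{proposition}\label{prop_hey}
Let $L$ be a finitely generated $R$-module that is isomorphic to each of its finite colength submodules, and let $m_i$ be the multiplicity of $S_i$ in $L/JL$. Then
$$Z(L)=\prod_i\prod_{j=0}^{m_i-1}(1-q_i^jz_i)^{-1}.$$
\end{proposition}
\begin{proof}
For $B\simeq\bigoplus_iS_i^{\oplus d_i}$, put $c(B)=\prod_i\prod_{j<d_i}(1-q_i^jz_i)$. For modules $V\subseteq H$ with $H\simeq L$ and $H/V$ semisimple, let $Z_V(H)$ be the sum of $[H/Y]$ over the finite colength submodules $Y\subseteq H$ with $Y+V=H$. We show by induction on the length of $H/V$ that
$$Z_V(H)=c(H/V)\,Z(L).$$
This is enough, since $Z_{JL}(L)=1$ by Nakayama's lemma.

The case $V=H$ is clear. Otherwise, choose $V\subseteq U\subseteq H$ with $U/V\simeq S_i$ simple, and let $d$ be the multiplicity of $S_i$ in $H/U$. We have $Y+U=H$ exactly when $K=Y+V$ either equals $H$ or is such that $K/V$ is a complement of $U/V$ in $H/V$. Complements are graphs of homomorphisms, so there are $|\Hom(H/U,S_i)|=q_i^d$ of them. Each satisfies $H/K\simeq S_i$, $K\simeq L$ and $K/V\simeq H/U$. Summing over these $K$ and applying the induction hypothesis to both terms, we obtain
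$$Z_V(H)=Z_U(H)-z_i\sum_KZ_V(K)=(1-q_i^dz_i)\,c(H/U)\,Z(L)=c(H/V)\,Z(L).\qedhere$$
\end{proof}

\begin{thebibliography}{Lyn23}

\bibitem[And76]{And76} G. E. Andrews, \textit{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[BR87]{BR87} C. J. Bushnell and I. Reiner, Zeta functions and composition factors for arithmetic orders, \textit{Math. Z.} 194 (1987), 415--428.

\bibitem[CL24]{CL24} D. Chan and S. B. Lynch, Zeta functions of orders on surfaces, arXiv:2410.16832.

\bibitem[Hey29]{Hey} K. Hey, \textit{Analytische Zahlentheorie in Systemen hyperkomplexer Zahlen}, dissertation, Hamburg, 1929.

\bibitem[Lus56]{Lus56} G. Lustig, \"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit, \textit{Math. Nachr.} 14 (1955/56), 309--330.

\bibitem[Lyn22]{Lyn22} S. B. Lynch, PhD thesis, UNSW Sydney, 2022.

\bibitem[Lyn23]{Lyn23} S. B. Lynch, Bushnell-Reiner zeta functions over two-dimensional semilocal rings, arXiv:2310.15545.

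\bibitem[Sol77]{Sol77} L. Solomon, Zeta functions and integral representation theory, \textit{Adv. Math.} 26 (1977), 306--326.

\end{thebibliography}

\end{document}
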